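\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\const}{\mathit{const}\,}
\newcommand{\dto}{\Longrightarrow}
\DeclareMathOperator{\re}{Re}

\title{Domains of attraction for the self-normalized integrated periodogram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all distributions of i.i.d.\ innovations for which the function-indexed self-normalized integrated periodogram, or equivalently the sample autocorrelation function, has a non-degenerate weak limit under some normalization. Nothing is assumed about moments, tails or symmetry. The three regimes studied by Davis and Resnick, one Gaussian and two stable, turn out to be the only ones. Outside the normal domain of attraction, regular variation of the tails is necessary, but it is not sufficient. We also characterize asymptotic normality for a single index function. The classical limit theory, with rate $\sqrt n$ and Bartlett's Brownian bridge, holds if and only if the innovations are centered and their truncated second moment satisfies $V(x^2)\sim V(x)$. The characterizations of finite-dimensional convergence extend to ARMA processes.
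\end{abstract}

\section{Introduction}

Sample autocorrelations and periodograms are routinely computed for data from finance, insurance and telecommunications whose variance may well be infinite. These statistics are used in self-normalized form, so they make sense for any distribution of the data. A basic question of heavy-tailed time series analysis is how far their asymptotic theory reaches.

Let $X_t=\sum_j\psi_j\e_{t-j}$ be a linear process with i.i.d.\ \emph{innovations} $(\e_t)$. Its \emph{periodogram} and \emph{integrated periodogram} are
\[
I_{n,X}(\lambda)=\frac1n\Bigl|\sum_{t=1}^ne^{-i\lambda t}X_t\Bigr|^2,\qquad
J_{n,X}(f)=\int_0^\pi I_{n,X}(\lambda)f(\lambda)\,d\lambda .
\]
Cosines $f$ give the sample autocovariances, indicators give the empirical spectral distribution function and Bartlett's test, and reciprocals of spectral densities give Whittle's criterion.

For innovations with finite variance, the sample autocorrelations are asymptotically normal \cite{AW}. Function-indexed limit theorems under moment and entropy conditions are found in \cite{Da,MN}. The infinite variance theory goes back to Davis and Resnick. For regularly varying innovations with index $\alpha<2$ and $E|\e_1|^\alpha=\infty$, they obtained ratios of independent stable variables as limits \cite{DR86}. In \cite{DR85} they obtained ratios of dependent stable variables when $E|\e_1|^\alpha<\infty$ and $\e_1\e_2$ is tail equivalent to $\e_1$, and they extended the Gaussian theory beyond finite variance. For symmetric stable innovations, Kl\"uppelberg and Mikosch \cite{KM} treated the class of indicators, and Can, Mikosch and Samorodnitsky \cite{CMS} treated general classes of functions. The latter authors expected their theory to carry over to regularly varying innovations.

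All these results give sufficient conditions. They leave open whether other innovations produce other limits. For Student's statistic, the corresponding converse problem was posed by Logan, Mallows, Rice and Shepp \cite{LMRS}. It was solved by Gin\'e, G\"otze and Mason \cite{GGM} for the normal limit and by Chistyakov and G\"otze \cite{CG} in general. We know of no such result for sample autocorrelations or the periodogram. Work on polynomials in i.i.d.\ variables, such as \cite{HMP,KV}, starts from moment or tail assumptions.

This paper solves the converse problem for the self-normalized integrated periodogram. Theorem~\ref{main} gives necessary and sufficient conditions for the existence of a limit process and lists the limits. In particular, the extension expected in \cite{CMS} fails for some symmetric regularly varying innovations (Example~\ref{ex}). Theorem~\ref{normal} is the analog of the Gin\'e--G\"otze--Mason theorem, and it gives the exact range of validity of the classical $\sqrt n$ theory. The sufficiency half of Theorem~\ref{main} is essentially due to Davis and Resnick; the main contribution here is necessity.

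Unlike Student's statistic, a sample autocorrelation needs a further normalization, which is unknown in the converse problem. We first show that convergence of the ratio forces its numerator and denominator to be stochastically compact. Along subsequences they then converge to L\'evy processes. In the limit, different lags are conditionally i.i.d.\ given the largest innovations. Their conditional law can be read off from the limit process, and it determines the law of the denominator. Our use of quantiles and Winsorized variances follows \cite{CHM}, and self-normalized L\'evy processes appear in a related converse problem in \cite{KeM}. Our argument needs all lags unless the limit is Gaussian. We do not know whether a non-Gaussian limit at a single lag already implies our conditions.

Section~\ref{s:prel} fixes the notation and formulates the problem. Section~\ref{s:iid} deals with i.i.d.\ sequences. The main theorem is stated in Section~\ref{s:fidi} and its proof is completed in Sections~\ref{s:compact} and~\ref{s:nec}. Gaussian limits are studied in Section~\ref{s:normal} and uniform convergence in Section~\ref{s:tight}. Section~\ref{s:lin} passes to linear processes. Two auxiliary lemmas are proved in the Appendix.

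\section{Preliminaries on the periodogram}\label{s:prel}

Throughout, $\e,\e',\e_t$ are i.i.d.\ and not a.s.\ constant. Put
\[
S_n=\sum_{t=1}^n\e_t^2,\qquad T_n(h)=\sum_{t=1}^{n-h}\e_t\e_{t+h},\qquad \rho_n(h)=T_n(h)/S_n,
\]
with $0/0=0$. In terms of the Fourier coefficients $a_h(f)=\int_0^\pi\cos(\lambda h)f(\lambda)\,d\lambda$, the \emph{self-normalized integrated periodogram} $\widetilde J_n(f)=nJ_{n,\e}(f)/S_n$ satisfies
\begin{equation}\label{decomp}
\widetilde J_n(f)-a_0(f)=2\sum_{h=1}^{n-1}a_h(f)\rho_n(h).
\end{equation}
Thus its finite-dimensional convergence over the cosine polynomials is the same as weak convergence of $(\rho_n(h))_{h\ge1}$ in $\R^\infty$.

We say that $\e$ is \emph{attracted} if there are constants $b_n>0$ and random variables $C_n$ such that
\begin{equation}\label{attr}
\bigl(b_n(\rho_n(h)-C_n)\bigr)_{h\ge1}\dto(\xi_h)_{h\ge1},\qquad
P(\xi_h\ne\xi_k)>0\ \text{ for some }h,k .
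\end{equation}
The centering is there for asymmetric innovations. It changes \eqref{decomp} by $C_n(\pi f(0)-a_0(f))$, so it removes spectral mass at frequency zero, such as is produced by a non-zero mean. Since $C_n$ is arbitrary, attraction is a property of the differences $\rho_n(h)-\rho_n(k)$.

We use the following characteristics of $\e$ and $\e\e'$:
\begin{align*}
\Fb(x)&=P(|\e|>x),& V(x)&=E[\e^2;|\e|\le x],& \omega(v)&=E[1\wedge(v\e)^2],\\
\Gb(x)&=P(|\e\e'|>x),& V_2(x)&=E[(\e\e')^2;|\e\e'|\le x],& \Omega(v)&=E[1\wedge(v\e\e')^2].
\end{align*}
If $E\e^2=\infty$, then $\omega(v)/v^2\to\infty$ as $v\to0$. We write $\varphi$ for the characteristic function of $\e$, and $W=\e+\e'$. Standard facts on triangular arrays, domains of attraction and regular variation are taken from \cite{BGT,Fe}.

\section{The i.i.d.\ case}\label{s:iid}

\subsection{Convergence of the finite-dimensional distributions}\label{s:fidi}

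Consider three mutually exclusive conditions.
\begin{itemize}
\item[(G)] $V$ is slowly varying.
\item[(S)] $\Fb$ is regularly varying with index $-\alpha\in(-2,0)$, $E|\e|^\alpha=\infty$, and $P(\e\e'>x)/\Gb(x)$ converges as $x\to\infty$.
\item[(C)] $\Fb$ is regularly varying with index $-\alpha\in(-2,0)$, $E|\e|^\alpha<\infty$, $\Gb(x)/\Fb(x)\to2E|\e|^\alpha$, and $P(\e>x)/\Fb(x)$ converges to some $p\in[0,1]$.
\end{itemize}
Under (G), choose $s_n,c_n\to\infty$ with $nV(\sqrt{s_n})\sim s_n$ and $nV_2(c_n)\sim c_n^2$, except that $c_n=\sqrt n\operatorname{var}(\e)$ if the variance is finite. Under (S) and (C), let $n\Fb(\sqrt{s_n})\to1$. Take $n\Gb(c_n)\to1$ under (S) and $c_n=\sqrt{s_n}$ under (C). Let $(\Gamma_i)$ be the arrival times of a unit rate Poisson process and $Y_0=\sum_i\Gamma_i^{-2/\alpha}$.

\begin{theorem}\label{main}
The variable $\e$ is attracted if and only if one of {\rm(G), (S), (C)} holds. In that case \eqref{attr} holds with $b_n=s_n/c_n$ and the following limits.
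\begin{itemize}
\item[\rm(G)] The $\xi_h$ are i.i.d.\ standard normal.
\item[\rm(S)] $\xi_h=Y_h/Y_0$, where $Y_1,Y_2,\dots$ are i.i.d.\ $\alpha$-stable and independent of $Y_0$.
\item[\rm(C)] $\xi_h=Y_0^{-1}\sum_i\delta_i\Gamma_i^{-1/\alpha}W_{ih}$. Here the $\delta_i$ are signs with $P(\delta_i=1)=p$, the $W_{ih}$ are copies of $W$, all are independent of each other and of $(\Gamma_i)$, and the series is compensated as in \eqref{N} below.
\end{itemize}
If $\e$ is symmetric, one can take $C_n=0$ and no compensation is needed.
\end{theorem}

By convergence of types, any other limit in \eqref{attr} has the same differences $(\xi_h-\xi_k)$ in law, up to a constant factor.

\begin{example}\label{ex}
Let $\alpha\in(0,2)$ and let $\e$ be symmetric with
\[
\Fb(x)=x^{-\alpha}(\log x)^{-4+2\cos(\pi\log_2\log x)}\qquad\text{for large }x .
\]
This tail is regularly varying and $E|\e|^\alpha<\infty$. For $\log x=4^k$ we have $\Gb(x^2)\ge\Fb(x)^2=x^{-2\alpha}(\log x)^{-4}$, while $\Fb(x^2)=x^{-2\alpha}(2\log x)^{-6}$. So (C) fails, and no normalization gives a non-degenerate limit process.
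\end{example}

Both halves of the theorem rest on a description of subsequential limits. Let $s_n,c_n\to\infty$ be arbitrary for the moment, and put
\[
Z_n=\e\e'/c_n,\qquad m_n=nE\sin Z_n,\qquad k(u,z)=1-e^{iuz}+iu\sin z .
\]
Call a subsequence \emph{regular} if, along it,
\begin{itemize}
\item[(i)] $\sqrt{s_n}/c_n\to\theta\in[0,\infty)$;
\item[(ii)] $S_n/s_n$ converges in law and $nP(\e/\sqrt{s_n}\in\cdot)\to\Pi$ vaguely on $\R\setminus\{0\}$;
\item[(iii)] $nEk(u,Z_n)\to\Psi(u)$ for all $u$, where $\Psi$ is continuous.
\end{itemize}
By (ii), there is $d\ge0$ such that, whenever $\Pi(|y|=\eta)=0$,
\begin{equation}\label{drift}
n\Fb(\eta\sqrt{s_n})\to\Pi(|y|>\eta),\qquad
\frac{nV(\eta\sqrt{s_n})}{s_n}\to d+\int_{|y|\le\eta}y^2\,\Pi(dy).
\end{equation}
Condition (iii) is weak convergence of infinitely divisible laws with L\'evy measures $nP(Z_n\in\cdot)$. It implies that $n\Omega(1/c_n)$ is bounded.

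\begin{lemma}\label{struct}
Assume $E\e^2=\infty$ and consider a regular subsequence. Then $\theta d=0$, $\int\omega(\theta y)\Pi(dy)<\infty$, and there is a L\'evy process $B$ with $Ee^{iuB(\tau)}=e^{-\tau\Psi_0(u)}$, where
\begin{equation}\label{Psi0}
\Psi_0(u)=\Psi(u)-2\int Ek(u,\theta y\e)\,\Pi(dy).
\end{equation}
If $\re\Psi_0\equiv0$, then $B=0$. For every $\tau>0$,
\[
\bigl(S_{[n\tau]}/s_n,\ (T_{[n\tau]}(h)/c_n-\tau m_n)_{h\ge1}\bigr)\dto\bigl(S(\tau),(N_h(\tau))_{h\ge1}\bigr),
\]
where $S(\tau)=d\tau+\sum_iy_i^2$ and
\begin{equation}\label{N}
N_h(\tau)=\lim_{\eta\downarrow0}\Bigl(\sum_{|y_i|>\eta}\theta y_iW_{ih}-2\tau\int_{|y|>\eta}E\sin(\theta y\e)\,\Pi(dy)\Bigr)+B_h(\tau).
\end{equation}
Here $(y_i)$ is a Poisson process with mean measure $\tau\Pi$, the $W_{ih}$ are copies of $W$, the $B_h$ are copies of $B$, and all of these are independent.
\end{lemma}

\begin{proof}
If $\eta\sqrt{s_n}M\le c_n$, then $n\Omega(1/c_n)\ge nV(\eta\sqrt{s_n})V(M)/c_n^2$. Hence $\theta^2dV(M)$ is bounded in $M$, and $\theta d=0$. For the rest it suffices to take $\tau=1$ and lags $h\le H$.

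\emph{Large innovations.} Fix $\eta$ as in \eqref{drift}. Let $(\bar\e_t)$ be i.i.d.\ with the law of $\e$ given $|\e|\le\eta\sqrt{s_n}$, and mark the associated quantities with a bar. We construct $(\e_t)$ from $(\bar\e_t)$ by overwriting each site, independently with probability $\Fb(\eta\sqrt{s_n})=O(1/n)$, by a draw from the law of $\e$ given $|\e|>\eta\sqrt{s_n}$. For bounded continuous $g$ with $g(0)=0$, this construction gives
\begin{equation}\label{split}
nEg(Z_n)-nEg(\bar Z_n)\to2\int_{|y|>\eta}Eg(\theta y\e)\,\Pi(dy).
\end{equation}
The choice $g(z)=1\wedge z^2$ shows that $\int\omega(\theta y)\Pi(dy)<\infty$. So the integral in \eqref{Psi0} converges and is continuous in $u$, and the limit in \eqref{N} exists as a sum of two L\'evy--It\^o series.

The set $O$ of overwritten sites has size $O_P(1)$. With probability tending to one, its points are more than $2H$ away from each other and from the ends of the sample. The values of $\bar\e$ within distance $H$ of $O$ are $O_P(1)$. Therefore
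\[
\frac{S_n-\bar S_n}{s_n}=\sum_{t\in O}\frac{\e_t^2}{s_n}+o_P(1),\qquad
\frac{T_n(h)-\bar T_n(h)}{c_n}=\sum_{t\in O}\frac{\e_t(\bar\e_{t-h}+\bar\e_{t+h})}{c_n}+o_P(1).
\]
The empirical law of the windows $(\bar\e_{t-H},\dots,\bar\e_{t+H})$ converges in probability to the law of independent copies of $\e$. Hence the conditional joint law of the sums over $O$, given $(\bar\e_t)$, converges in probability to that of $\sum_{|y_i|>\eta}y_i^2$ and $\sum_{|y_i|>\eta}\theta y_iW_{ih}$, $h\le H$.

Now let $\eta=\eta_n\to0$ slowly, with $\eta_n\sqrt{s_n}\to\infty$. Apply a diagonal argument to the last statement, to \eqref{drift}, and to \eqref{split} with $g=\sin$ and $g=k(u,\cdot)$. The sums over $O$, with those for $h\ge1$ centered by $m_n-\bar m_n$, then converge to the full Poisson series and are asymptotically independent of $(\bar\e_t)$. Moreover,
\[
nEk(u,\bar Z_n)\to\Psi_0(u)\quad\text{locally uniformly},\qquad \bar S_n/s_n\stackrel P\to d ,
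\]
the latter because the variance is $O(\eta_n^2)$. Thus $\Psi_0$ is a L\'evy exponent. If its real part vanishes, then $nE[1\wedge\bar Z_n^2]\to0$, so $\Psi_0\equiv0$.

\emph{Small innovations.} It remains to show that $(\bar T_n(h)/c_n-\bar m_n)_{h\le H}\dto(B_h(1))_{h\le H}$. For a pair $e=\{t,t+h\}$, put $Z_e=\bar\e_t\bar\e_{t+h}/c_n$ and $z_e=1\wedge|Z_e|$. By the Cauchy--Schwarz inequality, for every $M$,
\[
\bigl(E[1\wedge|v\bar\e|]\bigr)^2\le2v^2M^2+2P(|\bar\e|>M)\,E[1\wedge(v\bar\e)^2].
\]
Since $E\e^2=\infty$, the left-hand side is $o(E[1\wedge(v\bar\e)^2])$, uniformly in $|v|\le\eta_n\sqrt{s_n}/c_n\to0$. Conditioning on the common variable gives
\begin{equation}\label{pairs}
Ez_ez_{e'}=o(Ez_e^2)=o(1/n)
\end{equation}
for distinct overlapping pairs. By Jensen's inequality also $(Ez_e)^2=o(1/n)$, so the bound $o(1/n)$ holds for disjoint pairs too.

Fix $u_1,\dots,u_H$ and let $\chi_e=\exp\{iu_h(Z_e-\bar m_n/n)\}-1$. Then $|\chi_e|\le\const(z_e+Ez_e)$ and $nE\chi_e\to-\Psi_0(u_h)$. Cut the sample into blocks of fixed length $\ell>2H$. By \eqref{pairs}, for the pairs inside one block,
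\[
E\prod_e(1+\chi_e)=1-\frac1n\sum_{h\le H}(\ell-h)\Psi_0(u_h)+o(1/n).
\]
The blocks are independent. So the centered sums over the pairs inside blocks converge jointly to $(B_h(1-h/\ell))_{h\le H}$. Apart from a bounded number of negligible terms, the remaining pairs fall into at most $H^2$ families, each consisting of about $n/\ell$ disjoint pairs. The centered sum over such a family converges to $B(1/\ell)$. Letting $\ell\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
If the variance is finite and $\mu=E\e$, take $C_n=(2\mu\sum_{t\le n}\e_t-n\mu^2)/S_n$. The claim then follows from the central limit theorem for the finitely dependent variables $(\e_t-\mu)(\e_{t+h}-\mu)$.

Otherwise take $C_n=c_nm_n/S_n$, which vanishes for symmetric $\e$, and apply Lemma~\ref{struct}. By Lemma~\ref{prod}, $V_2$ is slowly varying under (G), and $\Gb$ is regularly varying with index $-\alpha$ under (S) and (C). Fatou's lemma gives $V_2/V\to\infty$ under (G) and $\Gb/\Fb\to\infty$ under (S), so $\theta=0$ in these cases. Thus every subsequence contains a regular one.

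Under (G) we get $S(1)=1$ and $\Psi(u)=u^2/2$. Under (S), $S(1)$ has the law of $Y_0$ and $\Psi$ is a fixed $\alpha$-stable exponent. Under (C), $\theta=1$ and we can take $y_i=\delta_i\Gamma_i^{-1/\alpha}$.

To identify $B$ in the last case, we record a formula that is needed again later. Suppose that $\Fb$ is regularly varying with index $-\alpha\in(-2,0)$ and that $n\Fb(\sqrt{s_n})\to A>0$ and $n\Gb(c_n)\to\kappa$ along a regular subsequence. Then \eqref{Psi0} gives
\begin{equation}\label{RePsi}
\re\Psi_0(u)=\bigl(\kappa-2A\theta^\alpha E|\e|^\alpha\bigr)|u|^\alpha\int_0^\infty(1-\cos z)\,\alpha z^{-\alpha-1}dz ,
\end{equation}
with $0\cdot\infty=0$. Under (C) this vanishes, so $B=0$. In all three cases the limit is the stated one, whatever the subsequence.
\end{proof}

\subsection{Tightness of the numerator and the denominator}\label{s:compact}

For an arbitrary law of $\e$, the variables $\log S_n$ need not be tight under any centering. We now show that convergence of a single normalized ratio rules this out. Fix $(a_1,\dots,a_H)\ne0$ and write
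\begin{equation}\label{Delta}
\Delta_n=\sum_{h=1}^Ha_hT_n(h).
\end{equation}

\begin{lemma}\label{compact}
Assume that $E\e^2=\infty$ and that $b_n\Delta_n/S_n$ converges in law to a limit which is not a.s.\ zero. Let $s_n$ be a median of $S_n$ and $c_n=s_n/b_n$. Then $S_n/s_n$ is tight in $(0,\infty)$, and every subsequence contains a regular one.
\end{lemma}

\begin{proof}
Write $|\e_t|=Q(U_t)$, where $Q$ is non-increasing, $U_t$ is uniform on $(0,1)$, and the pairs $(\e_t,U_t)$ are i.i.d. Put
\[
w(v)=EQ(U_1\vee v)^2,\qquad \sigma_n(K)=nw(K/n),\quad K>0 .
\]
The sum $\sum_{t\le n}Q(U_t\vee K/n)^2$ is at most $S_n$. Its mean is $\sigma_n(K)$ and its variance is at most $\sigma_n(K)Q(K/n)^2\le\sigma_n(K)^2/K$. Hence
\begin{equation}\label{lower}
P\bigl(S_n<\sigma_n(K)/2\bigr)\le4/K .
\end{equation}

Fix $K$, and replace each $\e_t$ with $U_t\le K/n$ by an independent draw from the law of $\e_1$ given $U_1>K/n$. Let $\check S_n$ and $\check\Delta_n$ refer to the new sample. We claim that
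\begin{equation}\label{check}
\check S_n=O_P(\sigma_n(K)),\qquad b_n\check\Delta_n/\check S_n=O_P(1),\qquad |\Delta_n-\check\Delta_n|\le O_P(1)\sqrt{S_n}.
\end{equation}
The first bound holds because $E\check S_n\le\sigma_n(K)$. The second holds because the new sample has the law of the old one conditioned on an event whose probability tends to $e^{-K}$. For the third, note that $O_P(1)$ sites are changed, and that they are more than $H$ apart with probability tending to one. Their neighbors are $O_P(1)$, and their old and new values are at most $\sqrt{S_n}$ in modulus.

By \eqref{lower} and the assumption, there are $\delta,K_0>0$ such that the events
\[
A_n=\{b_n|\Delta_n|/S_n>\delta,\ S_n\ge\sigma_n(K_0)/2\}
\]
satisfy $\liminf P(A_n)>0$. Take $K=4K_0$ and suppose that $\sigma_n(K)/\sigma_n(K_0)\to0$ along a subsequence. By \eqref{check}, on $A_n$,
\[
\delta\le O_P(1)\frac{\sigma_n(K)}{\sigma_n(K_0)}+O_P(1)\frac{b_n}{\sqrt{\sigma_n(K_0)}} .
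\]
So $b_n/\sqrt{\sigma_n(K_0)}$ is bounded away from zero along the subsequence. But then
\[
\frac{|\check\Delta_n|}{\check S_n^{1/2}}=\frac{b_n|\check\Delta_n|}{\check S_n}\cdot\frac{\check S_n^{1/2}}{b_n}\stackrel P\to0,
\]
which contradicts Lemma~\ref{resample}(c).

Hence $w(K_0/n)=O(w(4K_0/n))$. Since $w$ is non-increasing, $w(v)\le\const w(2v)$ for all small $v$. It follows that $\sigma_n(K)\asymp\sigma_n(1)$ for \emph{every} fixed $K>0$. Now \eqref{lower} with large $K$ bounds $S_n/\sigma_n(1)$ from below. The first part of \eqref{check} with small $K$ bounds it from above, since $P(S_n\ne\check S_n)\le K$. Thus $S_n/\sigma_n(1)$, and therefore $S_n/s_n$, is tight in $(0,\infty)$.

Consequently $\Delta_n/c_n$ is tight, and Lemma~\ref{resample}(b) gives $\lim_{v\to0}\limsup_nn\Omega(v/c_n)=0$. So the infinitely divisible laws in (iii) are relatively compact. Finally,
\[
P(S_n>c_n^2/v^2)\le n\omega(v/c_n)\le\const n\Omega(v/c_n),
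\]
which shows that $s_n=O(c_n^2)$.
\end{proof}

\subsection{Necessity of the conditions}\label{s:nec}

Let $\mathcal M$ be the set of probability laws on $\R$ modulo translations, and write $[Z]$ for the class of the law of $Z$. We identify a class with its unique member satisfying $E\arctan Z=0$ and use the weak topology. For $c>0$ put $c[Z]=[cZ]$. If $\nu\in\mathcal M$ is not a point mass, then $c\mapsto c\nu$ is injective, as one sees by symmetrizing.

We need a measure of scale on $\mathcal M$. There are $c_0,q>0$, depending only on the law of $\e$, such that
\begin{equation}\label{PZ}
P\Bigl(\Bigl|\sum_ix_i(W_i-W_i')+D\Bigr|\ge c_0\Bigl(\sum_ix_i^2\Bigr)^{1/2}\Bigr)\ge2q
\end{equation}
whenever the series converges. Here $W_i,W_i'$ are independent copies of $W$, and $D$ is symmetric and independent of them. Indeed, let $p_0=P(|W_1-W_1'|>\delta)>0$. With probability at least $p_0/2$, the indices with $|W_i-W_i'|>\delta$ carry a fraction at least $p_0/2$ of $\sum x_i^2$. The Paley--Zygmund inequality for random signs and the symmetry of $D$ then give \eqref{PZ}.

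With $Z'$ an independent copy of $Z$, define
\[
r([Z])=\inf\bigl\{r>0: E[1\wedge(Z-Z')^2/r^2]\le q\bigr\}.
\]
Then $r<\infty$ and $r(c\nu)=c\,r(\nu)$. If $P(Z\ne Z')>q$, the expectation crosses the level $q$ strictly, so $r$ is positive and continuous at $[Z]$. By \eqref{PZ}, this applies to non-zero multiples of $W$.

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Assume \eqref{attr}. Finite variance implies (G), so let $E\e^2=\infty$. Apply Lemma~\ref{compact} to $\Delta_n=T_n(h)-T_n(k)$, where $P(\xi_h\ne\xi_k)>0$. From now on $s_n$ and $c_n$ are the constants of that lemma.

\emph{Step 1: an invariant of the limit.} Consider a regular subsequence. Since $S(1)>0$ a.s., also $S(\tau)>0$ a.s.\ for every $\tau>0$. By Lemma~\ref{struct},
\[
b_n\bigl(\rho_{[n\tau]}(h)-\rho_{[n\tau]}(1)\bigr)_{h\ge1}\dto\bigl((N_h(\tau)-N_1(\tau))/S(\tau)\bigr)_{h\ge1}.
\]
With $b_{[n\tau]}$ in place of $b_n$, the limit is $(\xi_h-\xi_1)_{h\ge1}$. The L\'evy process $N_2-N_1$ is not a.s.\ zero at time $1$, hence not at any time $\tau>0$. By convergence of types, the two limits agree in law up to a factor $z(\tau)\in(0,\infty)$.

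Given $(y_i)$, the variables $N_h(\tau)/S(\tau)$, $h\ge1$, are i.i.d. Let $\Lambda_\tau\in\mathcal M$ be the class of their conditional law. It is the a.s.\ limit of the classes of their empirical laws, so it is a function of their differences. The same function of $(\xi_h-\xi_1)$ defines a random element $\Lambda$ of $\mathcal M$, and
\begin{equation}\label{selfsim}
\Lambda_\tau\stackrel d=z(\tau)\Lambda,\qquad\tau>0 .
\end{equation}
The function $z$ may depend on the subsequence, but \emph{the law of $\Lambda$ does not}.

\emph{Step 2: subsequences with $\theta=0$.} Here $\Lambda_\tau=S(\tau)^{-1}[B(\tau)]$, and $B$ is not deterministic. So $\Lambda\stackrel d=S_*^{-1}\nu_*$ for a non-degenerate class $\nu_*$ and a positive variable $S_*$, which we fix once for all such subsequences. By \eqref{selfsim} and the injectivity of $c\mapsto c\nu_*$, each $[B(\tau)]$ is a multiple of $\nu_*$, and each $S(\tau)$ is distributed as a multiple of $S_*$. Hence $B$ is stable, and $S_*$ is either constant or positive strictly stable.

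\emph{Step 3: subsequences with $\theta>0$.} Now $d=0$, so $\Pi$ is infinite. By \eqref{PZ},
\begin{equation}\label{rlow}
r(\Lambda_\tau)\ge c_0\theta/\sqrt{S(\tau)} .
\end{equation}
Put $\beta=\theta r([W])$ and $\nu_\pm=[\pm W]/r([W])$. Let $g$ be bounded and continuous on $\mathcal M$, and let $x>0$ satisfy $\Pi(|y|=\beta x)=0$. We claim that, as $\tau\downarrow0$,
\begin{equation}\label{onejump}
\frac1\tau E\Bigl[g\Bigl(\frac{\Lambda_\tau}{r(\Lambda_\tau)}\Bigr);\ r(\Lambda_\tau)<\frac1x\Bigr]\to g(\nu_+)\Pi(y>\beta x)+g(\nu_-)\Pi(y<-\beta x).
\end{equation}
Choose $\eta<\beta x$ with $3\eta^2\le(c_0\theta x)^2$, and call $y_i$ large if $|y_i|>\eta$. Two or more large points occur with probability $O(\tau^2)$. If there is no large point and $r(\Lambda_\tau)<1/x$, then by \eqref{rlow} a subordinator with jumps at most $\eta^2$ exceeds $3\eta^2$ by time $\tau$. This requires two successive increments greater than $\eta^2$, so it also has probability $O(\tau^2)$.

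Exactly one large point $y$ occurs with probability $\tau\Pi(|y|>\eta)+O(\tau^2)$. Given this, all other contributions to $S(\tau)$ and $N_1(\tau)$ tend to zero in probability. Hence $\Lambda_\tau\to[\theta W/y]$ in probability. Since $r([\theta W/y])=\beta/|y|$, this proves \eqref{onejump}.

Let $R(z)=P(1/r(\Lambda)>z)$. Taking $g=1$ and using \eqref{selfsim}, we obtain
\begin{equation}\label{max}
\tau^{-1}R(xz(\tau))\to\Pi(|y|>\beta x),\qquad\tau\downarrow0 .
\end{equation}
For $\tau=1/j$, this says that the maximum of $j$ independent copies of $1/r(\Lambda)$, divided by $z(1/j)$, converges in law. The limit has distribution function $\exp\{-\Pi(|y|>\beta x)\}$, which defines a non-degenerate law on $(0,\infty)$. As no centering is used, the extremal types theorem \cite[Section 8.13]{BGT} shows that this law is Fr\'echet. So $\Pi(|y|>x)=\const x^{-\gamma}$, and $R$ is regularly varying with index $-\gamma$. Here $\gamma<2$ because $S(1)<\infty$. Thus $S(1)$ is positive $\gamma/2$-stable, and $\gamma$ is determined by the law of $\Lambda$.

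\emph{Step 4: regular variation.} Every subsequential limit of $S_n/s_n$ has median $1$. By Steps 2 and 3, there are at most two such limit laws, each stable or constant. If there were two, we could find a subsequence along which $S_n/s_n$ tends to one of them and $S_{n+1}/s_{n+1}$ to the other. Since $(S_{n+1}-S_n)/s_n\to0$ in probability, they would differ only by a scale factor. This factor is $1$ because both have the unique median $1$.

Hence $S_n/s_n$ converges along the full sequence. If the limit is constant, then $V$ is slowly varying and (G) holds. Otherwise $\Fb$ is regularly varying with some index $-\alpha\in(-2,0)$, and $n\Fb(\sqrt{s_n})\to A>0$; see \cite[Sections VII.7 and XIII.6]{Fe}. We assume the latter from now on.

By Lemma~\ref{prod}, $\Gb$ is also regularly varying with index $-\alpha$. Along a regular subsequence, $n\Gb(c_n)\to\kappa$ and \eqref{RePsi} holds. Since $\re\Psi_0\ge0$, we have $\kappa\ge2A\theta^\alpha E|\e|^\alpha$. Also $\kappa>0$, since otherwise $\theta=0$ and $B=0$.

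\emph{Step 5: the case $E|\e|^\alpha=\infty$.} Now $\theta=0$ for every regular subsequence. By Step 2, $nP(Z_n\in\cdot)$ converges along it to an $\alpha$-stable L\'evy measure. The share $p_*$ of the right tail in this measure is determined by $\nu_*$. Given any $x_j\to\infty$, choose $n_j\sim1/\Gb(x_j)$ and pass to a regular subsequence. Then $x_j/c_{n_j}\to\kappa^{1/\alpha}$, so $P(\e\e'>x_j)/\Gb(x_j)\to p_*$. This proves (S).

\emph{Step 6: the case $E|\e|^\alpha<\infty$.} Along a regular subsequence,
\begin{equation}\label{ratio}
\Gb(\sqrt{s_n})/\Fb(\sqrt{s_n})\to\kappa/(A\theta^\alpha)\in[2E|\e|^\alpha,\infty].
\end{equation}
Since $s_{n+1}\sim s_n$ and $\Gb/\Fb$ is slowly varying, every limit point of $\Gb/\Fb$ arises in this way.

Call $\nu\in\mathcal M$ \emph{light} if its characteristic function satisfies $|\hat\nu(u)|=1-o(|u|^\alpha)$ as $u\to0$. We have
\[
|\hat\Lambda_1(uS(1))|=e^{-\re\Psi_0(u)}\prod_i|\varphi(\theta uy_i)|^2 .
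\]
In decreasing order, $|y_i|=O(i^{-1/\alpha})$ a.s. Hence, with a random constant in the last bound,
\[
1-\prod_i|\varphi(\theta uy_i)|^2\le4\sum_i\omega(\theta uy_i)\le\const E\bigl[|u\e|^2\wedge|u\e|^\alpha\bigr]=o(|u|^\alpha).
\]
By \eqref{RePsi}, $\Lambda_1$ is therefore a.s.\ light if the limit in \eqref{ratio} equals $2E|\e|^\alpha$, and a.s.\ not light otherwise. By Lemma~\ref{prod}, the first alternative occurs for some regular subsequence. Since $\Lambda_1\stackrel d=\Lambda$, it occurs for all of them. Thus $\Gb/\Fb\to2E|\e|^\alpha$, and always $\theta>0$.

It remains to prove that the tails of $\e$ are balanced. Suppose first that $\nu_+=\nu_-$, so that $W$ is symmetric about some point. Regular variation of $\Fb$ gives $P(\pm W>x)=2P(\pm\e>x)+o(\Fb(x))$, and therefore $P(\e>x)/\Fb(x)\to1/2$.

If $\nu_+\ne\nu_-$, choose a continuous $g:\mathcal M\to[0,1]$ with $g(\nu_+)=1$ and $g(\nu_-)=0$. Put $R_g(z)=E[g(\Lambda/r(\Lambda));1/r(\Lambda)>z]$. By \eqref{onejump}, for each $x>0$,
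\[
\frac{R_g(xz(\tau))}{R(xz(\tau))}\to\frac{\Pi(y>\beta x)}{\Pi(|y|>\beta x)},\qquad\tau\downarrow0 .
\]
By \eqref{max} and the regular variation of $R$, any sequence $z_j\to\infty$ satisfies $z_j\sim xz(\tau_j)$ for suitable $\tau_j\to0$. Also $|R_g(z)-R_g(z')|\le|R(z)-R(z')|$. So the right-hand side equals $\lim_{z\to\infty}R_g(z)/R(z)$, which depends neither on $x$ nor on the subsequence. Hence $P(\e>x)/\Fb(x)$ converges, and (C) holds.
\end{proof}

\subsection{Asymptotic normality}\label{s:normal}

For Gaussian limits, one index function is enough.

\begin{theorem}\label{normal}
{\rm(a)} Let $f$ be a non-constant cosine polynomial. There are $b_n>0$ with $b_n(\widetilde J_n(f)-a_0(f))\dto N(0,1)$ if and only if $V$ is slowly varying and $E\e\cdot\sum_{h\ge1}a_h(f)=0$.

{\rm(b)} Let $h\ge1$. Then $\sqrt n\rho_n(h)\dto N(0,1)$ if and only if
\begin{equation}\label{bartlett}
E\e=0\qquad\text{and}\qquad V(x^2)/V(x)\to1,\quad x\to\infty .
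\end{equation}
\end{theorem}

\begin{proof}
(a) Sufficiency follows from Theorem~\ref{main}. The centering cancels if $\sum_ha_h(f)=0$. If $E\e=0$, it can be dropped: it is zero for finite variance, and otherwise $m_n=nE(\sin Z_n-Z_n)\to0$.

Conversely, assume asymptotic normality and $E\e^2=\infty$. Apply Lemmas~\ref{compact} and~\ref{struct} with $a_h=2a_h(f)$. Along a regular subsequence, $m_n\sum_ha_h$ is bounded because $\Delta_n/c_n$ is tight. So there is a constant $c$ such that $N/S(1)$ is standard normal, where $N=c+\sum_ha_hN_h(1)$.

If $\theta>0$, then given $(y_i)$ the variable $N$ has an independent summand which is a non-zero multiple of a copy of $\e$. This would give $N/S(1)$ infinite variance. Hence $\theta=0$, and $N$ is independent of $S(1)$. The inequality
\[
P(|N|>x)\,P(S(1)\le1)\le P(|N|/S(1)>x)
\]
shows that $N$ has sub-Gaussian tails. Being infinitely divisible, $N$ is normal or constant \cite[Theorem 26.1]{Sa}. Since $P(N>0)=1/2$, it is centered normal. Comparing second and fourth moments now shows that $S(1)$ is constant. Thus $S_n/s_n\to1$ in probability, and $V$ is slowly varying.

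In particular, $E|\e|<\infty$ in all cases, and $\Delta_n/n\to(E\e)^2\sum_ha_h$ a.s. This limit must vanish, since otherwise $\Delta_n$ eventually has a fixed sign.

(b) By (a), either side of the equivalence implies (G) and $E\e=0$, so we assume these. Both sides hold if the variance is finite. Otherwise put $x_n=\sqrt{s_n}$ and $r_n=c_n/x_n\to\infty$, with the constants of Theorem~\ref{main}. Then
\[
b_n^2/n\sim V(x_n)^2/V_2(c_n),\qquad r_n^2\sim V_2(c_n)/V(x_n),
\]
and we have to decide when $b_n^2\sim n$.

By Potter's bound, the event $|\e|>x_n$ contributes to $V_2(c_n)$ at most
\[
E\bigl[\e'^2V(c_n/|\e'|);\,0<|\e'|\le r_n\bigr]\le\const V(x_n)\,r_nE|\e|=o(V_2(c_n)).
\]
The same holds for $|\e'|>x_n$. Moreover, $|\e\e'|\le c_n$ holds if both factors are at most $\sqrt{c_n}$, and fails if both are larger. Since $\sqrt{c_n}=x_n^{1/2+o(1)}$, we get
\begin{equation}\label{V2}
V(\sqrt{c_n})^2\le V_2(c_n)\le(1+o(1))\bigl[V(x_n)^2-(V(x_n)-V(\sqrt{c_n}))^2\bigr].
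\end{equation}
So $b_n^2\sim n$ if and only if $V(\sqrt{c_n})\sim V(x_n)$. As $V$ is monotone and $x_{n+1}\sim x_n$, this is equivalent to $V(x^2)\sim V(x)$.
\end{proof}

\begin{remark}
By \eqref{V2}, $\liminf b_n/\sqrt n\ge1$ for all centered innovations satisfying (G). The usual bands $\pm1.96/\sqrt n$ are therefore asymptotically valid in the whole normal domain of attraction, but exact only under \eqref{bartlett}. For example, if $\Fb(x)\sim x^{-2}$, then $V(x)\sim2\log x$ and $V_2(x)\sim2\log^2x$, so $\sqrt n\rho_n(h)\dto N(0,1/2)$.
\end{remark}

\subsection{Tightness and weak convergence for classes of functions}\label{s:tight}

Put $\alpha=2$ under (G). If $\alpha>1$ and $E\e=0$, we can take $C_n=0$ in Theorem~\ref{main}. Indeed, for infinite variance the L\'evy measures $nP(Z_n\in\cdot)$ converge, and so does $m_n=nE(\sin Z_n-Z_n)$ by Karamata's theorem. Its limit, which is zero under (G), is added to the numerators of the $\xi_h$. Below, $(\xi_h)$ denotes the limit with $C_n=0$. The conditions on the class $\mathcal F$ are chosen for simplicity and are not meant to be optimal.

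\begin{theorem}\label{uniform}
Assume {\rm(G), (S)} or {\rm(C)}. Suppose that $\e$ is symmetric, or that $\alpha>1$ and $E\e=0$. Let $\mathcal F\subset L^1[0,\pi]$ have covering numbers $N(\delta,\mathcal F,L^1)$, and assume that for some $\beta>1/\alpha$ and $c>0$,
\[
\sup_{f\in\mathcal F}|a_h(f)|=O(h^{-\beta}),\qquad\log N(\delta,\mathcal F,L^1)=O(\log^c(1/\delta)),\quad\delta\downarrow0 .
\]
Then $b_n[\widetilde J_n(f)-a_0(f)]_{f\in\mathcal F}\dto[2\sum_{h\ge1}a_h(f)\xi_h]_{f\in\mathcal F}$ in $\ell^\infty(\mathcal F)$.
\end{theorem}

\begin{proof}
Fix $p\in(1/\beta,\alpha)$, with $p\ge1$ if $\alpha>1$. With sums over $2^j\le h<2^{j+1}$, put
\[
M_j=\sup_{f\in\mathcal F}\Bigl|\sum_ha_h(f)T_n(h)/c_n\Bigr|,\qquad D_j=\sum_h\sum_{t\le n-h}(\e_t\e_{t+h}/c_n)^2 .
\]
Subadditivity, Jensen's inequality and Karamata's theorem give
\[
ED_j^{p/2}\le2^j\bigl((nE[Z_n^2;|Z_n|\le1])^{p/2}+nE[|Z_n|^p;|Z_n|>1]\bigr)\le\const2^j .
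\]
In bounding $EM_j^p$ we may multiply the $\e_t$ by independent random signs. For centered $\e$ and $p\ge1$, this costs a constant factor, by decoupling and symmetrization \cite[Chapter 3]{PG}.

Given the $\e_t$, each sum in $M_j$ is then a Rademacher chaos of order two, with $L^2$ norm at most $\const2^{-j\beta}D_j^{1/2}$. By Bonami's inequality, its $L^s$ norm is at most $s-1$ times as large for $s\ge2$. Take a $2^{-j(\beta+1)}$-net in $\mathcal F$ and let $s$ be $2$ plus the logarithm of its size. The error of the net is at most $2^{-j(\beta+1)}\sum_h|T_n(h)|/c_n$. So the conditional $L^2$ norm of $M_j$ is at most $\const(j+1)^c2^{-j\beta}D_j^{1/2}$, and
\[
EM_j^p\le\const(j+1)^{cp}2^{-j(\beta p-1)}\qquad\text{uniformly in }n .
\]
By Fatou's lemma, the same bound holds for the limits of the numerators. Since $s_n/S_n$ is tight, the lags $h\ge2^j$ are uniformly negligible as $j\to\infty$, both in \eqref{decomp} and in the limit. Theorem~\ref{main} handles the remaining lags.
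\end{proof}

\begin{corollary}
Let $B^\circ$ be a standard Brownian bridge. Then
\[
\sqrt n\,\bigl[\widetilde J_n(I_{[0,x]})-x\bigr]_{x\in[0,\pi]}\dto\bigl[\sqrt2\,\pi B^\circ(x/\pi)\bigr]_{x\in[0,\pi]}\quad\text{in }C[0,\pi]
\]
if and only if \eqref{bartlett} holds.
\end{corollary}

\begin{proof}
Here $a_h(I_{[0,x]})=\sin(hx)/h$. Under \eqref{bartlett} we have $b_n\sim\sqrt n$, and Theorem~\ref{uniform} with $\beta=1$ gives the sine series of the bridge. Conversely, the first sine coefficient of the process is $2\sqrt n\rho_n(1)$, so Theorem~\ref{normal}(b) applies.
\end{proof}

\section{The linear process case}\label{s:lin}

Suppose that the $\psi_j$ decay geometrically as $|j|\to\infty$ and that $\psi(e^{-i\lambda})=\sum_j\psi_je^{-i\lambda j}$ has no zeros. This covers ARMA processes whose two polynomials have no roots on the unit circle. We assume $E\log^+|\e|<\infty$, which makes the series for $X_t$ converge. With Bartlett's weighting, put
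\[
\hat\rho_n(h)=\frac{J_{n,X}(\cos(h\,\cdot)/|\psi|^2)}{J_{n,X}(1/|\psi|^2)},\qquad
\widehat J_n(f)=\frac{\pi J_{n,X}(f/|\psi|^2)}{J_{n,X}(1/|\psi|^2)} .
\]

\begin{corollary}
Theorems~\ref{main} and~\ref{normal} hold with $\hat\rho_n$ and $\widehat J_n$ in place of $\rho_n$ and $\widetilde J_n$.
\end{corollary}

\begin{proof}
Let $(\pi_j)$ be the coefficients of $1/\psi$, and choose $r\in(0,1)$ with $|\psi_j|+|\pi_j|\le\const r^{|j|}$. Put $\hat\e_t=\sum_{s=1}^n\pi_{t-s}X_s$ for $t\in\mathbb Z$. By Parseval's identity, $\hat\rho_n(h)=\sum_t\hat\e_t\hat\e_{t+h}/\sum_t\hat\e_t^2$.

Let $d(t)=|t|\wedge|t-n|$. The logarithmic moment implies that $A_n=\sup_t|\e_t|r^{d(t)/4}$ is tight, and $|X_t|\le\const A_nr^{-d(t)/4}$. If exactly one of $s,t$ lies in $[1,n]$, then $|t-s|\ge d(s)+d(t)$. Since $\e_t=\sum_{s\in\mathbb Z}\pi_{t-s}X_s$, it follows that
\[
|\hat\e_t-\e_tI_{[1,n]}(t)|\le\const A_nr^{d(t)} .
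\]
Hence $\hat\rho_n(h)=(T_n(h)+O_P(1))/(S_n+O_P(1))$.

Under (G), (S) or (C) this gives $b_n(\hat\rho_n(h)-\rho_n(h))=O_P(1/c_n)$, which proves the direct statements. For any law of $\e$ and any $(a_1,\dots,a_H)\ne0$, Lemma~\ref{resample}(a) gives
\[
\sum_ha_h\hat\rho_n(h)=(1+o_P(1))\sum_ha_h\rho_n(h).
\]
So the converse statements reduce to those for $\rho_n$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{lemma}{0}\setcounter{equation}{0}

The first lemma gives lower bounds for the quadratic form $\Delta_n$ in \eqref{Delta}.

\begin{lemma}\label{resample}
{\rm(a)} $|\Delta_n|\to\infty$ in probability.

{\rm(b)} If $E\e^2=\infty$ and $\Delta_n/c_n$ is tight, then $\lim_{v\to0}\limsup_nn\Omega(v/c_n)=0$.

{\rm(c)} Let $E\e^2=\infty$. Suppose that the $n$th sample is i.i.d.\ with a law that converges in total variation to that of $\e$. Then $\liminf_nP(|\Delta_n|>c\sqrt{S_n})>0$ for some $c>0$.
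\end{lemma}

\begin{proof}
Let $J$ be the set of multiples of $2H+1$ in $(H,n-H]$. Replace $\e_j$, $j\in J$, by independent copies $\e_j^*$, and let $\Delta_n^*$ and $S_n^*$ refer to the new sample. Then
\begin{equation}\label{sym}
\Delta_n-\Delta_n^*=\sum_{j\in J}(\e_j-\e_j^*)L_j,\qquad L_j=\sum_{h\le H}a_h(\e_{j-h}+\e_{j+h}).
\end{equation}
The $L_j$ are i.i.d., non-constant, and independent of the pairs $(\e_j,\e_j^*)_{j\in J}$. So \eqref{sym} is a non-degenerate symmetric random walk with $|J|\asymp n$ steps.

(a) Given the variables outside $J$, $\Delta_n$ and $\Delta_n^*$ are i.i.d. Hence $P(|\Delta_n|\le M)^2\le P(|\Delta_n-\Delta_n^*|\le2M)\to0$.

(b) Let $\zeta$ be one step of the walk. Tightness of the symmetric sums \eqref{sym}, divided by $c_n$, implies
\[
\lim_{v\to0}\limsup_nnE[1\wedge(v\zeta/c_n)^2]=0 .
\]
If $P(|\e|\le M)\ge1/2$, then $\omega(v)\le4E[1\wedge v^2(\e-\e')^2]+2v^2M^2$. Since $\omega(v)/v^2\to\infty$, we get $\omega(v)\le\const E[1\wedge v^2(\e-\e')^2]$ for small $v$, and by monotonicity for all $v$. Resampling one variable in $L_j$ then shows that $\omega(v)\le\const E[1\wedge v^2L_j^2]$. Applying these two bounds conditionally, one after the other, gives $\Omega(v)\le\const E[1\wedge(v\zeta)^2]$.

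(c) Put $A=\sum_{j\in J}\e_j^2$. The sites outside $J$ can be split into a bounded number of sets of size at most $|J|$. By symmetry, with probability bounded away from zero, $A$ is at least as large as the sum of squares over each of these sets and as $\sum_J\e_j^{*2}$. In that case $S_n+S_n^*\le\const A$.

By Markov's inequality, $\sum_J\e_j^2I_{\{|\e_j^*|>M\}}\le A/2$ outside an event of probability $2P(|\e_j^*|>M)$, which is small for large $M$. Also $A/n\to\infty$ in probability. Choose $\delta,p_0>0$ such that, with probability tending to one, at least $p_0|J|$ of the $|L_j|$ exceed $\delta$. Using $(x-y)^2\ge x^2/2-y^2$, we find $c_1>0$ such that the event
\[
\sum_{j\in J}(\e_j-\e_j^*)^2\ge c_1(S_n+S_n^*)>0,\qquad\#\{j\in J:|L_j|>\delta\}\ge p_0|J|
\]
has probability bounded away from zero.

This event and the joint law are invariant under permutations of the pairs $(\e_j,\e_j^*)$. Under a uniform permutation, the sites with $|L_j|>\delta$ carry on average a fraction at least $p_0$ of $\sum_J(\e_j-\e_j^*)^2$. So they carry a fraction at least $p_0/2$ with probability at least $p_0/2$. Hence, for some $c_2>0$,
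\[
\sum_{j\in J}(\e_j-\e_j^*)^2L_j^2\ge c_2(S_n+S_n^*)>0
\]
with probability bounded away from zero. Exchanging $\e_j$ and $\e_j^*$ preserves this event and changes the sign of the $j$th term in \eqref{sym}. By the Paley--Zygmund inequality, $|\Delta_n-\Delta_n^*|^2\ge c_2(S_n+S_n^*)/2>0$ with probability bounded away from zero. The claim follows because $(\Delta_n,S_n)$ and $(\Delta_n^*,S_n^*)$ have the same law.
\end{proof}

The second lemma collects known facts about products.

\begin{lemma}\label{prod}
If $V$ is slowly varying, so is $V_2$. If $\Fb$ is regularly varying with index $-\alpha<0$, so is $\Gb$. If in addition $E|\e|^\alpha<\infty$, then $\liminf_{x\to\infty}\Gb(x)/\Fb(x)\le2E|\e|^\alpha$.
\end{lemma}

\begin{proof}
The first statement is due to Maller \cite{Ma} and the second to Embrechts and Goldie \cite{EG}. For the third we use Theorem~1 of Foss and Korshunov \cite{FK}: if $Y,Y'\ge0$ are i.i.d.\ and $Ee^{sY}=\infty$ for all $s>0$, then $\liminf_{y\to\infty}P(Y+Y'>y)/P(Y>y)=2$.

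Let $\mu=E|\e|^\alpha$ and suppose that $\Gb(x)\ge(2+\delta)\mu\Fb(x)$ for some $\delta>0$ and all large $x$. Integration by parts gives, for large $x$,
\[
E[|\e\e'|^\alpha;|\e\e'|>x]\ge(2+\delta)\mu\,E[|\e|^\alpha;|\e|>x].
\]
Under the measure $dP^*=\mu^{-2}|\e\e'|^\alpha dP$, the variables $Y=\log^+|\e|$ and $Y'=\log^+|\e'|$ are i.i.d.\ and have no exponential moments. The last display yields $P^*(Y+Y'>y)\ge(2+\delta)P^*(Y>y)$ for large $y$, a contradiction.
\end{proof}

\end{document}
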